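# A spectral-gap proof of Majid's theorem on the exterior algebra of $S_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid proved that Woronowicz's exterior algebra for the transposition calculus on $S_N$ agrees with its quadratic version in degrees less than $4$. His proof classifies triples of transpositions and computes kernels case by case. We replace the classification and the computations by a short orthogonality argument. Apart from the braid relation, it uses only that the braiding permutes a basis in cycles of length at most $3$. The argument also covers the Fomin–Kirillov algebras, and every conjugacy class for which the cycles have length at most $5$.

## 1. Statements and earlier work

As in [M], the ground field $F$ has characteristic zero. Fix $N\ge2$ and a sign $\kappa=\pm1$. Let $V$ have basis $x_{ij}$ for $1\le i<j\le N$, and put $x_{ji}=\kappa x_{ij}$. Define an $S_N$-action and an $S_N$-grading by
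$$g\cdot x_{ij}=x_{g(i)g(j)},\qquad |x_{ij}|=(ij).$$
Then $|g\cdot x_{ij}|=g(ij)g^{-1}$, so $V$ is a crossed (Yetter–Drinfeld) module. Its braiding is $\Psi(u\otimes v)=|u|\cdot v\otimes u$ for homogeneous $u$.

Put $\tau=\kappa\Psi$, and let $\tau_i$ denote $\tau$ acting in tensor places $i,i+1$. The braid relation $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$ holds: if $|u|=a$ and $|v|=b$, both sides send $u\otimes v\otimes y$ to $\kappa\,(ab\cdot y)\otimes(a\cdot v)\otimes u$. Define
$$A_n=\sum_{\sigma\in S_n}(-1)^{\ell}\,\tau_{i_1}\cdots\tau_{i_\ell},$$
where $(i_1,\dots,i_\ell)$ is a reduced word for $\sigma$. We compare
$$Q_\kappa=TV/\langle\ker(1-\tau)\rangle\qquad\text{and}\qquad B_\kappa=\bigoplus_{n\ge 0}V^{\otimes n}/\ker A_n .$$
For $\kappa=1$ these are the quadratic and Woronowicz exterior algebras $\Lambda_{quad}$ and $\Lambda_w$ of [M]. For $\kappa=-1$ they are the algebras denoted there by $\mathcal E_N$ and $\mathcal E_w$.

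The paper [M] contains two theorems, and we prove both.

**Theorem A** ([M, Theorem 3.2] for $\kappa=1$). *For every $N$ and both signs, $Q_\kappa=B_\kappa$ in degrees less than $4$.*

**Theorem B** ([M, Theorem 6.1]). *Let $\kappa=-1$. Then $Q_{-1}=TV/\langle\ker(1+\Psi)\rangle$ is the Fomin–Kirillov algebra $\mathcal E_N$ of [FK], defined by the relations*
$$x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0$$
*for distinct indices. It is a Hopf algebra in the braided category of $S_N$-crossed modules, with $\Delta x_{ij}=x_{ij}\otimes1+1\otimes x_{ij}$ and $\varepsilon(x_{ij})=0$.*

### Earlier work

Majid proves Theorem A by splitting triples of transpositions into four families. One family is immediate. Two require explicit kernel computations, on spaces of dimensions $9$ and $16$, whose outcomes he reports. The fourth is referred to the computation for $S_3$ in [MR].

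The other approaches I know also work case by case. For $N\le5$, the equality $Q_\kappa=B_\kappa$ holds in all degrees, by work of Milinski–Schneider and computations of Graña (see [MS, GG]). Vendramin [V] relates the two signs by a cocycle twist. Heckenberger, Lochmann and Vendramin [HLV] study cubic relations for a wider class of racks by classifying the braid orbits of triples and estimating a kernel on each orbit. Equality does not hold in all degrees in general: Zhang [Z] recently found by computer a nonzero primitive element of degree $14$ in $\mathcal E_6$.

Theorem B also appears in [MS], and the associated ordinary Hopf algebra appears in [FP].

### What is new

The contribution is Lemma 2 and the resulting proof of Theorem A. The proof examines no triple of transpositions, computes no matrix rank, and needs no result for small $N$. It treats both signs at once, and it extends to other groups (Corollary 3). Theorem B follows from the same description of $\tau$ by the standard Hopf-algebraic argument, for which I claim no novelty.

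Two ideas in Lemma 2 have precedents. Jørgensen, Proskurin and Samoĭlenko [JPS], building on [BS], use the half twist to study kernels of braided symmetrizers; see also [Fa]. Their theorem requires a self-adjoint braiding, which ours is not when $N\ge3$. Choosing an orthogonal representative and showing that it vanishes by a spectral gap is in the spirit of Garland's method [Ga]. No result from any of the cited papers is used below.

## 2. The cycles of the braiding

Call the tensor products of the $x_{ij}$ with $i<j$ the *standard basis* of $V^{\otimes n}$.

**Lemma 1.** *After changing the signs of some standard basis vectors of $V\otimes V$, the map $\tau$ permutes that basis in cycles of length at most $3$.*

*Proof.* Omit the symbol $\otimes$, and let distinct letters denote distinct indices. The definition of $\tau$ gives
$$
\begin{gathered}
x_{ij}x_{ij}\mapsto x_{ij}x_{ij},\\
x_{ij}x_{kl}\mapsto \kappa\, x_{kl}x_{ij}\mapsto x_{ij}x_{kl},\\
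x_{ij}x_{jk}\mapsto x_{ki}x_{ij}\mapsto x_{jk}x_{ki}\mapsto x_{ij}x_{jk}.
\end{gathered}\tag{1}
$$
Two transpositions share two, zero or one letters. So, up to sign, these cycles partition the standard basis. ∎

## 3. Proof of Theorem A

For an operator $s$ on a space $W$, write $W^s=\ker(1-s)$.

**Lemma 2.** *Let $W$ be a finite-dimensional space over $\mathbb Q$, $\mathbb R$ or $\mathbb C$ with a positive definite inner product. Let $s,t$ be linear isometries of $W$ with $sts=tst$. Suppose that*
$$\|w-sw\|>\|w\|\qquad\text{for every nonzero }w\perp W^s.\tag{2}$$
*Then the operator $A=1-s-t+st+ts-sts$ has kernel $W^s+W^t$.*

*Proof.* Put $R=W^s+W^t$. By the braid relation,
$$A=(1-t+st)(1-s)=(1-s+ts)(1-t),$$
so $R\subseteq\ker A$. It therefore suffices to show that if $Aw=0$ and $w\perp R$, then $w=0$.

Given such a $w$, set
$$p=(1-t+ts)w,\qquad q=(1-s+st)w.$$
Then $(1-s)p=Aw=0$ and $(1-t)q=Aw=0$. Thus $p\in W^s$ and $q\in W^t$, and
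$$p+q=sp+q=w+sts\,w.\tag{3}$$

The left side of (3) lies in $R$. Conjugation by the isometry $sts$ interchanges $s$ and $t$. Hence $sts$ interchanges $W^s$ and $W^t$, and so preserves $R^\perp$. The right side of (3) therefore lies in $R^\perp$, and both sides are zero.

It follows that $p=-q$ is fixed by both $s$ and $t$. Since $p\perp w$, we also have $p\perp tw$ and $p\perp tsw$. So $p$ is orthogonal to $w-tw+tsw=p$, and $p=0$.

The equation $p=0$ says that $w=t(w-sw)$. Hence $\|w\|=\|w-sw\|$, and (2) forces $w=0$. ∎

*Proof of Theorem A.* There are no relations in degrees $0$ and $1$, and $A_2=1-\tau$. So only degree $3$ needs proof.

Put $W=V^{\otimes3}$, $s=\tau_1$ and $t=\tau_2$. The degree-$3$ part of the ideal $\langle\ker(1-\tau)\rangle$ is $W^s+W^t$, and $A_3$ is the operator $A$ of Lemma 2. We must show that $\ker A=W^s+W^t$. All these operators have integer matrices, and kernels and sums commute with field extension. We may therefore take $F=\mathbb Q$.

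Make the standard basis of $W$ orthonormal. By Lemma 1, $s$ and $t$ are isometries, and $s$ permutes an orthonormal basis in cycles of length at most $3$.

Let $w\perp W^s$. Along each cycle the coordinates of $w$ sum to zero, so they have the form $(0)$, $(a,-a)$, or $(a,b,c)$ with $a+b+c=0$. The corresponding contributions to $\|w-sw\|^2$ are
$$0,\qquad 4(a^2+a^2),\qquad (a-b)^2+(b-c)^2+(c-a)^2=3(a^2+b^2+c^2).$$
Thus $\|w-sw\|^2\ge3\|w\|^2$. This gives (2), and Lemma 2 completes the proof. ∎

## 4. Proof of Theorem B

Here $\tau=-\Psi$. The fixed space of an operator that permutes a basis is spanned by the sums over its cycles. So $\ker(1+\Psi)$ is spanned by the sums over the cycles in (1), which are exactly the Fomin–Kirillov relations. Thus $Q_{-1}=\mathcal E_N$. These relations are homogeneous for the $S_N$-grading, and their span is $S_N$-stable. Hence $\mathcal E_N$ is an algebra in the category of crossed modules.

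Give $\mathcal E_N\otimes\mathcal E_N$ the braided product $(a\otimes b)(c\otimes d)=a(|b|\cdot c)\otimes bd$. Consider the algebra map $TV\to\mathcal E_N\otimes\mathcal E_N$ with $v\mapsto v\otimes1+1\otimes v$ for $v\in V$. It sends $r\in V\otimes V$ to
$$\bar r\otimes1+(1+\Psi)r+1\otimes\bar r,$$
where $\bar r$ is the class of $r$ in $\mathcal E_N$. This vanishes when $r\in\ker(1+\Psi)$, so the map descends to an algebra map $\Delta$ on $\mathcal E_N$.

Let $\varepsilon$ be the projection to degree $0$. The algebra maps $\Delta$ and $\varepsilon$ are morphisms of crossed modules, because they are so on $V$. The coassociativity and counit laws are then identities between algebra maps, and they hold on $V$. So $\mathcal E_N$ is a braided bialgebra.

Finally, let $\eta$ be the unit and put $f=\eta\varepsilon-\mathrm{id}$. The map $f$ vanishes in degree $0$, and $\Delta$ preserves total degree. Hence the convolution power $f^{*m}$ vanishes in degrees less than $m$. The sum $S=\sum_{m\ge0}f^{*m}$ is therefore a well-defined morphism. It is a two-sided convolution inverse of $\mathrm{id}=\eta\varepsilon-f$, that is, an antipode. ∎

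## 5. Other conjugacy classes

Let $\mathcal C$ be a conjugation-stable subset of a finite group. Define $\Lambda_{quad}$ and $\Lambda_w$ as in Section 1, using the space with basis $\{e_a\}_{a\in\mathcal C}$ and the braiding $\tau(e_a\otimes e_b)=e_{aba^{-1}}\otimes e_a$.

**Corollary 3.** *Suppose that every cycle of the permutation $(a,b)\mapsto(aba^{-1},a)$ of $\mathcal C\times\mathcal C$ has length at most $5$. Then $\Lambda_w=\Lambda_{quad}$ in degrees less than $4$. In particular, this holds if $\mathcal C$ consists of involutions whose pairwise products have order at most $5$.*

*Proof.* The assertion concerns integer matrices, so it suffices to prove it over $\mathbb C$. The operators $s=\tau_1$ and $t=\tau_2$ are unitary for the standard inner product. Each eigenvalue $\lambda\ne1$ of $s$ is a root of unity of order at most $5$, so
$$|1-\lambda|\ge2\sin(\pi/5)>1.$$
Diagonalizing $s$ gives (2), and Lemma 2 applies.

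For involutions $a,b$, put $g=ab$. The permutation sends $(a,b)$ to $(ga,gb)$ and preserves the product $g$. Its $m$-th iterate therefore sends $(a,b)$ to $(g^ma,g^mb)$, so the cycle length is the order of $g$. ∎

This covers every finite class of $3$-transpositions, and the reflections of every finite Weyl group with no factor of type $G_2$.

**Remark.** The strict inequality in (2) cannot be weakened to $\ge$. Take $W=\mathbb C$ and $s=t=e^{i\pi/3}$. Then $|1-s|=1$ and $W^s+W^t=0$, but $A=(1-s)(1-s+s^2)=0$.
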